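# Critical electric field for edge dislocations in smectic films: sharp bounds and dielectric effects

Claude

*Autonomous unpublished manuscript*

## Abstract

An electric field normal to a freely suspended smectic film can drive an edge dislocation away from the midplane. The threshold $E_c$ has been known from a fit to numerical solutions in which the field was taken to be uniform. We prove that in this model the threshold is unique, the transition is continuous, and (in Gauss cgs units)

$$E_c^2=\frac{4\pi\alpha\,(\gamma-\beta\sqrt{KB})}{\epsilon_a\,(N-\alpha)\,d},\qquad 0<\beta<1 .$$

Here $K$ and $B$ are the elastic constants, $\gamma$ the surface tension, $\epsilon_a=\epsilon_\parallel-\epsilon_\perp>0$ the dielectric anisotropy, and $N$ the number of layers of thickness $d$. The constant $\alpha$ is the zero of an explicit integral, and $1.42<\alpha<1.43$. The formula holds for all $\gamma>\sqrt{KB}$, all $N\ge12$ and any $\sqrt{K/B}/d$. Both bounds on $\beta$ are sharp. We then include the distortion of the field by the layers and the surfaces. In thick films it multiplies $E_c$ by $\sqrt{\epsilon_\perp/\epsilon_\parallel}$. It can also make the flat film unstable, and we find the condition for the dislocation to move first. This condition fails in air whenever $\epsilon_\perp\ge3$ and $\gamma\ge2\sqrt{KB}$, but it can be met in a dielectric liquid.

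## I Introduction

Edge dislocations in smectic liquid crystals distort the layers over large distances [1], so they interact strongly with the boundaries of a film. Lejcek and Oswald [2] showed that a free surface repels a dislocation if $\gamma>\sqrt{KB}$. In a symmetric film the dislocation then lies in the midplane. This picture has been used to interpret line tensions of multilayers on water [3] and step profiles of suspended films [4].

A field normal to the layers adds a stiffness against tilt, which competes with the surface tension. Hołyst and Oswald [5] found that the midplane becomes unstable above a critical field. They fitted their numerical solutions by

$$\frac{\epsilon_aE_c^2}{4\pi B}(N-2)\approx1.45\,\frac{\gamma}{\sqrt{KB}}-0.85, \tag{1.1}$$

for $\sqrt{K/B}=d$, $\gamma>2\sqrt{KB}$ and $N>12$. They also reported that the relative position of the dislocation depends on $E^2/E_c^2$ only. We know of no later improvement of these results.

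Ref. [5] neglects the reaction of the dielectric on the field. This reaction is known to matter in two related problems. It changes the Helfrich–Hurault threshold by a factor $\sqrt{\epsilon_\perp/\epsilon_\parallel}$, as shown by Bevilacqua and Napoli [6] and discussed by Gartland [7]. It also gives lipid membranes a negative electrostatic tension [8,9]. Here we replace Eq. (1.1) by a proved formula with a wider range, and determine how these two effects change it.

In section II we obtain the energy of a dislocation in a uniform field and find its minima. Section III contains the bounds on the critical field. In section IV the field is treated self-consistently. Section V collects and discusses the results.

## II Dislocation in a uniform field

The film occupies $|z|<D/2$, with $D=Nd$. Following [5], we write the energy per unit length of a displacement $u(x,z)$ as

$$F=\frac B2\int dx\left\{\int dz\,\big(u_z^2+fu_x^2+\lambda^2u_{xx}^2\big)+\sum_{z=\pm D/2}\Big[\frac\gamma Bu_x^2+\nu D\big(fu_x^2+\lambda^2u_{xx}^2\big)\Big]\right\}. \tag{2.1}$$

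Here $\lambda=\sqrt{K/B}$, $f=\epsilon_aE^2/4\pi B$ and $\nu=1/N$. Setting $\nu=0$ gives a surface with tension only. The dimensionless parameters are

$$g=\gamma/\sqrt{KB}>1,\qquad \mu=fD/\lambda,\qquad 0\le\nu\le1/12 .$$

A dislocation of Burgers vector $b$ at height $h$ makes $u$ jump by $b$ across the half-line $z=h$, $x>0$. Fourier transformation in $x$ gives

$$F(h)=\frac{Bb^2}{2\pi}\int\frac{dq}{q^2}\,Z(q,h). \tag{2.2}$$

The integral runs over $q>0$, and $Z$ is the minimum of

$$Q[u]=\int dz\,(u'^2+a^2u^2)+S\,(u_+^2+u_-^2) \tag{2.3}$$

over functions $u(z)$ with a unit jump at $h$. We have set $u_\pm=u(\pm D/2)$, $a^2=fq^2+\lambda^2q^4$ and $S=\gamma q^2/B+\nu Da^2$.

Let $\sigma=S/a$. A slab of thickness $l$ between the cut and a surface has stiffness $a(\sigma+\tanh al)/(1+\sigma\tanh al)$. The two slabs act in series, so that

$$Z=\frac a2\,\frac{1+\rho^2+2\rho\cosh2ah}{1-\rho^2},\qquad \rho=\frac{\sigma-1}{\sigma+1}\,e^{-t},\qquad t=aD. \tag{2.4}$$

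We introduce $\eta=2h/D$, $k=q\sqrt{\lambda D}$, $p=\sqrt{k^2+\mu}$ and $s=k/p$. Then

$$t=kp=\frac{\mu s}{1-s^2},\qquad \sigma=gs+\nu t. \tag{2.5}$$

The difference $F(h)-F(0)$ needs no cutoff. It equals $(Bb^2/2\pi)\sqrt{\lambda/D}\,U(\eta)$, where $U$ is even and

$$U'(\eta)=\int_0^\infty p^2\,\Phi\sinh\eta t\,dk=\sqrt\mu\int_0^\infty w\,\Phi\sinh\eta t\,dt, \tag{2.6}$$

$$\Phi(t,\sigma)=\frac{\rho}{1-\rho^2}=\frac{\sigma^2-1}{2(\sigma^2+1)\sinh t+4\sigma\cosh t},\qquad w=\frac1{(1+s^2)\sqrt{1-s^2}}. \tag{2.7}$$

The condition $U'=0$ is Eq. (3.12) of [5]. In the present variables the ratio $\lambda/d$ has dropped out.

We shall use several elementary relations. With $C=(1+\rho^2)/(1-\rho^2)\ge1$, the partial derivatives of $\Phi$ are

$$\Phi_t=-C\Phi,\qquad \Phi_\sigma=\frac{2C\Phi}{\sigma^2-1}>0. \tag{2.8}$$

Eq. (2.7) also gives

$$|\rho|\le|\Phi|\le\frac{|\sigma^2-1|}{4\sigma}\,e^{-t}. \tag{2.9}$$

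For $\sigma<1$ we have $\Phi=-1/(2\sinh\Theta)$ and $C=\coth\Theta$, where $\Theta=t+2\,\mathrm{artanh}\,\sigma$. Finally, $s$ and $w$ depend on $t/\mu$ only, with $t\,\partial_ts=sr$ and $t\,\partial_t\ln w=m$, where

$$r=\frac{1-s^2}{1+s^2},\qquad m=\frac{s^2(3s^2-1)}{(1+s^2)^2}=-\frac1{16}+\frac{(7s^2-1)^2}{16(1+s^2)^2}. \tag{2.10}$$

The shape of $U$ follows from a sign-change argument of the kind used in the theory of total positivity [10]. For $\mu>0$, $\sigma$ increases with $t$ and crosses 1 at a single point $t_0$. Hence $\Phi$ has the sign of $t-t_0$. For $\eta>0$ so does $\partial_\eta(\sinh\eta t/\sinh\eta t_0)$, because $t\coth\eta t$ increases with $t$. Therefore $U'(\eta)/\sinh\eta t_0$ is strictly increasing on $0<\eta<1$. It tends to $+\infty$ as $\eta\to1$, since (2.6) then diverges at large $k$. Its value at $\eta=0$ is $I/t_0$, where

$$I=U''(0)=\int_0^\infty kp^3\,\Phi\,dk=\sqrt\mu\int_0^\infty t\,w\,\Phi\,dt. \tag{2.11}$$

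Thus for $I\ge0$ the midplane is the only equilibrium. For $I<0$ it is a maximum, and there are exactly two minima, $\pm h_{eq}$. Metastable positions never occur.

## III Critical field

We define $\alpha$ as the zero of

$$J(\phi)=\int_0^\infty j(t)\,dt,\qquad j(t)=2t\,\Phi(t,t/\phi)=\frac{t\,(t^2-\phi^2)}{(t^2+\phi^2)\sinh t+2\phi t\cosh t}. \tag{3.1}$$

By (2.8), $J$ is strictly decreasing. To locate its zero we compare it with the sum $\Sigma=\frac12j(0)+\sum_{n\ge1}j(n)$, using the usual contour estimate for the trapezoidal rule [11].

The function $j=-t/\sinh\Theta$ is even and meromorphic. Since $|\rho|<1$ for $\mathrm{Re}\,t>0$, its poles lie at $t=i\tau$, where $\tau+2\arctan(\tau/\phi)$ is a nonzero multiple of $\pi$. For $1.42\le\phi\le1.43$ there is one pole with $0<\tau\le5/2$. It has $1.5<\tau<1.6$, and the modulus of its residue is $\tau/[1+2\phi/(\phi^2+\tau^2)]<1$.

On the half-line $\mathrm{Im}\,t=5/2$, $\mathrm{Re}\,t\ge0$, we have $\mathrm{Re}\,\Theta\ge\mathrm{Re}\,t$ and $\pi/2<\mathrm{Im}\,\Theta-5/2<\pi$. This gives $|\sinh\Theta|>0.59\cosh(\mathrm{Re}\,t)$, so the integral of $|j|$ along the whole line is less than 24. Shifting the Fourier integrals of Poisson's summation formula to this line, we obtain

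$$|J-\Sigma|<\frac{2\pi}{e^{3\pi}-1}+\frac{24}{e^{5\pi}-1}<6\times10^{-4}.$$

The terms of $\Sigma$ follow by substitution in (3.1):

| $n$ | $j(n)$, $\phi=1.42$ | $j(n)$, $\phi=1.43$ |
|---|---|---|
| 0 | −0.41520 | −0.41691 |
| 1 | −0.12822 | −0.13075 |
| 2 | 0.09185 | 0.09001 |
| 3 | 0.10682 | 0.10590 |
| 4 | 0.06975 | 0.06936 |
| 5 | 0.03757 | 0.03741 |
| 6 | 0.01836 | 0.01830 |
| 7 | 0.00846 | 0.00844 |
| 8 | 0.00375 | 0.00374 |
| sum over $n\ge9$ | 0.00278 | 0.00277 |
| $\Sigma$ | 0.0035 | −0.0033 |

Consequently $1.42<\alpha<1.43$. We put $A=\alpha/(1-\nu\alpha)$, so that $1/A+\nu=1/\alpha$ and $1.42<A<1.63$. We shall prove that

$$I<0\quad\text{for }\mu\ge Ag,\qquad\quad I>0\quad\text{for }\mu\le A(g-1). \tag{3.2}$$

*Upper bound.* By (2.8), $I$ increases with $g$ at fixed $\mu$. It is therefore enough to treat $\mu=Ag$. With $y=k\sqrt\mu$ and $P=\sqrt{1+y^2/\mu^2}$, Eq. (2.11) becomes

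$$I=\sqrt\mu\int_0^\infty yP^3\,\Phi(t,x+\nu t)\,dy,\qquad t=yP,\quad x=\frac y{AP}. \tag{3.3}$$

If $P$ is replaced by 1, the integral becomes $J(\alpha)/2=0$. So it suffices to show that the integrand decreases as $P$ grows from 1 to its actual value at fixed $y$. Along this path

$$t\ge\alpha\sigma,\qquad t\le x\,(A+xt). \tag{3.4}$$

The second inequality follows from $t/x=AP^2$, $y^2=Axt$ and $g>1$. Eq. (2.8) gives

$$P\,\partial_P(P^3\Phi)=-\tfrac12P^3\Phi_\sigma H,\qquad H=(\sigma^2-1)(t-3/C)+2(x-\nu t).$$

We check that $H>0$ in three ranges.

(i) For $\sigma\le1$ we drop the term containing $C$ and use $\sigma^2\ge x^2+2\nu xt$. With (3.4) this gives $H\ge(2-A)x-2\nu t(1-xt)$. If $xt<1$, then $t(1-xt)\le x(A+xt)(1-xt)\le Ax$. If $xt\ge1$, the bound $t(1-xt)\le Ax$ is trivial. Hence $H\ge x\,[2-A(1+2\nu)]>0$.

(ii) For $1<\sigma^2<4/3$ and $t\le3$ we have $H\ge(\sigma^2-1)(t-3)+2\sigma-4\nu t>-1+2-1=0$. If instead $t>3$, Eq. (3.4) forces $x>0.6>\sigma/2$. Then $x>\nu t$, and both terms of $H$ are positive.

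(iii) For $\sigma^2\ge4/3$ we use $t>1.4\sigma$ and find

$$H\ge(\sigma^2-\tfrac43)\,t-3\sigma^2+3+2\sigma>1.4\sigma^3-3\sigma^2+3\ge3-\tfrac{100}{49}>0 .$$

This proves the first half of (3.2).

*Lower bound.* At $\mu=0$ we have $\sigma>1$ and $I>0$. For $0<\mu\le A(g-1)$, the inequality $t\ge\mu s$ gives $\sigma\ge(1+\mu/\alpha)s$. Since $\Phi_\sigma>0$, it is enough to treat

$$\nu=0,\qquad \mu=\alpha(g-1),\qquad\sigma=gs. \tag{3.5}$$

Suppose first that $\mu\le2$. For $0<\sigma<g$ we have

$$\Phi\ge\frac{(\sigma-1)(\sigma+g)}{2(g+1)\sigma}\,e^{-t}.$$

For $\sigma<1$ this follows from the upper bound in (2.9) and $(g-1)(\sigma-1)<0$. For $\sigma>1$ it follows from the lower bound and $(\sigma-1)(\sigma-g)<0$. Using (2.5) and (3.5) we obtain

$$I\ge\frac{\mu^{3/2}}{2\alpha(g+1)}\int_0^\infty\big[(1+s)t-\alpha\big]\,w\,e^{-t}\,dt. \tag{3.6}$$

We add to the integrand the derivative of $\frac12(3+s)\,t\,w\,e^{-t}$, which integrates to zero. This replaces $(1+s)t$ by

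$$\frac{(3+s)(1+m)+sr}{2}-\frac{\mu s}{2(1+s)}\ \ge\ \frac32+m+\frac{s^2\big[(1-2s)^2+4s^3+3s^4\big]}{2(1+s)(1+s^2)^2},$$

with equality at $\mu=2$. By (2.10) the right side is at least $23/16>\alpha$. Hence $I>0$.

Now let $\mu\ge2$, so that $g>2.39$. Denote by $\rho_0$ and $\Phi_0$ the values of $\rho$ and $\Phi$ at the arguments $(t',t'/\alpha)$, where $t'=(1+1/g)t$. The definition of $\alpha$ gives $\int t\,\Phi_0\,dt=0$. From $t'/\alpha=(g-1/g)s/(1-s^2)$ we find

$$\omega\equiv\frac\rho{\rho_0}=\frac{g-s}{g+s}\,e^{t/g},\qquad \ln\omega=\frac sg\sum_{n\ge0}\Big(\mu-\frac{2g^{-2n}}{2n+1}\Big)s^{2n}. \tag{3.7}$$

All the coefficients are nonnegative, so $\omega\ge1$. Both $\Phi$ and $\Phi_0$ have the sign of $s-1/g$. We define

$$\Omega(s)=\frac{w\Phi}{\Phi_0}=w\,\omega\,\frac{1-\rho_0^2}{1-\rho^2},\qquad\text{so that}\qquad I=\sqrt\mu\int_0^\infty t\,\Phi_0\,\big[\Omega(s)-\Omega(1/g)\big]\,dt .$$

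It remains to show that the bracket also has the sign of $s-1/g$.

For $s\ge1/g$ we use $\Omega\ge w\omega$, which is an equality at $s=1/g$. The derivative

$$\partial_s\ln\omega=\alpha\Big(1-\frac1g\Big)\frac{1+s^2}{(1-s^2)^2}-\frac{2/g}{1-s^2/g^2}$$

can only decrease if $1/g$ is replaced by $s$. Therefore

$$(1-s^4)\,\partial_s\ln(w\omega)\ge\alpha\,\frac{(1+s^2)^2}{1+s}-3s(1-s^2)\ge\frac{7\alpha}8-\frac2{\sqrt3}>0,$$

where we used $1+2s^2\ge\frac78(1+s)$. Thus $\Omega(s)>\Omega(1/g)$ for $s>1/g$.

For $s<1/g$ we have $\Omega=w\sinh(\Theta+\ln\omega)/\sinh\Theta$. The function $\ln\sinh$ is concave, and $\coth\Theta\le(1+\sigma^2)/2\sigma$. Hence

$$\ln\Omega\le\Lambda(v)\equiv\ln w+\frac{1+\sigma^2}{2\sigma}\ln\omega,\qquad v=s^2,$$

with equality at $v_0=1/g^2<0.18$. By (2.7) and (3.7), both terms of $\Lambda$ are convex in $v$. We therefore need only compare the end points:

$$\frac2{v_0}\big[\Lambda(v_0)-\Lambda(0)\big]=\mu\,\frac{1+v_0}{1-v_0}+2+\frac{\ln(1-v_0)-4\ln(1+v_0)}{v_0}\ \ge\ \alpha\,\frac{g^2+1}{g+1}+\frac{1.2}{g^2}-3 .$$

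Here the fraction containing the logarithms is an alternating series, bounded below by $-5+\frac32v_0-\frac53v_0^2\ge-5+1.2v_0$. The right side increases with $g$ for $g\ge2$, and exceeds $0.02$ at $g=2.39$. This completes the proof of (3.2).

*Uniqueness.* We show that $\partial_\mu I<0$ wherever $I=0$. We differentiate the last integral in (2.11) at fixed $t$ and subtract a multiple of $I=0$. For any constant $m_0$ this gives

$$-\sqrt\mu\,\partial_\mu I=\int_0^\infty\frac{t\,w\,\Phi_\sigma}{2C}\Big[(m-m_0)(\sigma^2-1)+2C\,gs\,r\Big]dt. \tag{3.8}$$

Let $s_0$ be the point at which $\sigma=1$. If $s_0^2\ge1/3$ we choose $m_0=m(s_0)$. The first term in the bracket is then nonnegative, because $m\le0$ for $s^2\le1/3$ and $m$ increases beyond that point.

If $s_0^2<1/3$ we choose $m_0=-1/16$. The first term is then nonnegative for $\sigma\ge1$, and at least $-(1-\sigma^2)/16$ for $\sigma<1$. In the latter range $r>1/2$ and $C>1/\Theta\ge(1-\sigma^2)/(t+2\sigma)$. Moreover $\mu<Ag$ by (3.2), so that $t<2.5\,gs$ and $\sigma<1.25\,gs$. The second term therefore exceeds $(1-\sigma^2)/5$.

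The bracket is positive in both cases. Thus $I$ has exactly one zero,

$$\mu_c=A\,(g-\beta),\qquad0<\beta<1. \tag{3.9}$$

At this point $U''''(0)=\int p^2\,t\,(t^2-t_0^2)\,\Phi\,dk>0$. Together with $\partial_\mu I<0$, this shows that $h_{eq}$ grows from zero as $(\mu-\mu_c)^{1/2}$.

*Limiting cases.* At the threshold, (2.5) and (3.9) give $\sigma=t\,(1/\alpha+\beta/\mu-gs^2/\mu)$. For $g\to\infty$ we expand (2.11) about $\sigma=t/\alpha$, using $s^2=t^2/\mu^2+O(t^4/\mu^4)$ and $w=1-t^2/2\mu^2+O(t^4/\mu^4)$. The derivatives in the remainder are bounded by a polynomial times $e^{-t}$. The zeroth order vanishes because $J(\alpha)=0$, and the next order gives

$$\beta\simeq\frac1{Ag}\;\frac{\int_0^\infty\big(t^4\Phi_\sigma/A+t^3\Phi/2\big)\,dt}{\int_0^\infty t^2\Phi_\sigma\,dt}, \tag{3.10}$$

with the integrands evaluated at $\sigma=t/\alpha$. In particular $\beta\to0$.

In the opposite limit $g-1$, $\nu$ and $\mu$ are all small. Expansion at fixed $k$ gives

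$$U'(\eta)=\frac12\int_0^\infty\Big[(g-1)k^2+\nu k^4-\frac\mu2\Big]e^{-k^2}\sinh\eta k^2\,dk+o(g-1+\nu+\mu), \tag{3.11}$$

and likewise for $I$. Dominated convergence applies because of (2.9), $\sigma\ge s$ and $|\sigma-1|\le g-1+\nu t+\mu/p^2$. The Gaussian integrals and the uniqueness of the zero then yield

$$\mu_c\simeq3(g-1)+\tfrac{15}2\nu. \tag{3.12}$$

Hence $\beta\to1$ in this limit. Neither bound in (3.9) can be replaced by a better constant.

## IV Self-consistent field

We now place the film in an isotropic insulator of permittivity $\epsilon_o$, between distant electrodes held at fixed voltage. We consider thick films and set $\nu=0$. The field is $E$ inside the flat film and $(1+\kappa)E$ outside, where $\kappa=\epsilon_\parallel/\epsilon_o-1$.

The electric energy is the maximum of $-\int\nabla\Psi\cdot\hat\epsilon\,\nabla\Psi/8\pi$ over the potential $\Psi$ [7]. In the film $\epsilon_{ij}=\epsilon_\perp\delta_{ij}+\epsilon_an_in_j$, with $(n_x,n_z)\simeq(-u_x,1-u_x^2/2)$. In each region we write $\Psi=\Psi_0+E\chi$, where $\Psi_0$ is the linear potential of the flat state, continued up to the displaced surface. Continuity of $\Psi$ requires $\chi_{out}=\chi_{in}+\kappa u_\pm$.

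The term containing $\Psi_0$ alone and the term linear in $\chi_z$ both integrate to multiples of the change in film volume. They only shift the pressure. As in Eq. (2.1), we take the total pressure to leave the layers of the flat film unstressed. The remaining terms are, to second order,

$$\frac{E^2}{8\pi}\max_\chi\left\{\int_{in}\big(\epsilon_au_x^2-2\epsilon_au_x\chi_x-\epsilon_\perp\chi_x^2-\epsilon_\parallel\chi_z^2\big)-\epsilon_o\int_{out}|\nabla\chi|^2\right\}. \tag{4.1}$$

We complete the square and solve Laplace's equation outside the film. The form (2.3) is then replaced by $\tilde Q=Q-\Pi$. In $Q$, and in $\mu=fD/\lambda$, we must now use

$$f=\frac{\epsilon_\parallel}{\epsilon_\perp}\,\frac{\epsilon_aE^2}{4\pi B}. \tag{4.2}$$

The nonlocal part is the nonnegative quadratic form

$$\Pi[u]=\frac{E^2}{4\pi B}\min_\chi\left\{\int dz\Big[\epsilon_\perp q^2\Big(\chi+\frac{\epsilon_a}{\epsilon_\perp}u\Big)^2+\epsilon_\parallel\chi'^2\Big]+\epsilon_oq\sum_\pm(\chi_\pm+\kappa u_\pm)^2\right\}, \tag{4.3}$$

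where $\chi(z)$ is continuous inside the film.

Consider first an undulation of the whole film, $u(z)=1$. The minimum is reached when $\chi+\epsilon_a/\epsilon_\perp$ is proportional to $\cosh(2\theta z/D)$, with $\theta=\frac12qD\sqrt{\epsilon_\perp/\epsilon_\parallel}$. We find

$$\Pi[1]=\frac{M\mu\lambda q^2}{\theta\coth\theta+\epsilon_\perp qD/2\epsilon_o}\le M\mu\lambda q^2,\qquad M=\frac{\epsilon_\parallel}{\epsilon_a}\Big(\frac{\epsilon_\perp}{\epsilon_o}-1\Big)^2. \tag{4.4}$$

Thus $\tilde Q[1]/\lambda q^2\to2g+\mu-M\mu$ as $q\to0$. A sufficiently wide film is unstable if

$$\mu\,(M-1)>2g. \tag{4.5}$$

This is the counterpart, for an anisotropic slab, of the negative tension of [8,9].

Suppose now that $\mu(M-1)<2g$. Let $D\to\infty$ with $\mu>0$ and the material constants fixed. We shall show that the flat film is stable at every $q$, and that the minimum $\tilde Z$ of $\tilde Q$ for a unit jump satisfies

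$$0\le Z-\tilde Z\le cf\,(q+\lambda q^2). \tag{4.6}$$

Here and below $c$ denotes constants independent of $q$, $h$ and $D$. We write $\Delta$ for the jump of $u$, and $\|u'\|^2=\int u'^2dz$.

The left inequality in (4.6) follows from $\Pi\ge0$. We also note that $Z\le c\lambda q^2$. Indeed, for $\lambda^2q^2\le f$ a step function in (2.3) gives $Z\le a^2D+S\le(2\mu+g)\lambda q^2$. For larger $q$ the function $\frac12\mathrm{sgn}(z-h)e^{-a|z-h|}$ gives $Z\le(a+S)/2$, with $a\le\sqrt2\lambda q^2$.

For short waves we insert in (4.3) the continuous trial potential

$$\chi=-\frac{\epsilon_a}{\epsilon_\perp}\Big[u-\frac\Delta2\,\mathrm{sgn}(z-h)\,e^{-q|z-h|}\Big].$$

It gives

$$\Pi\le cf\big[\|u'\|^2+q\,(u_+^2+u_-^2+\Delta^2)\big]\le c\Big(f+\frac\mu{qD}\Big)Q+cfq\,\Delta^2. \tag{4.7}$$

Since $f=\mu\lambda/D\to0$, there is a fixed number $T$ such that the coefficient of $Q$ is below $1/2$ for $qD\ge T$ and large $D$. With $\Delta=0$ this proves stability in that range. With $\Delta=1$ and $Z\le c\lambda q^2$ it proves (4.6).

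For long waves, $qD\le T$, we split $u=u_-+u_1$, where $\sup u_1^2\le2\Delta^2+2D\|u'\|^2$. Let $Q_1=Q-\|u'\|^2$. Both $Q_1$ and $\Pi$ are nonnegative quadratic forms, so for $0<\delta<1$

$$Q_1[u]-\Pi[u]\ge\big[(1-\delta)(2g+\mu)-(1+\delta)M\mu\big]\lambda q^2u_-^2-\frac2\delta\big(Q_1[u_1]+\Pi[u_1]\big).$$

We fix $\delta$ small enough to make the square bracket positive. In this range $\lambda q^2\le cfq$. Taking $\chi=0$ in (4.3), we therefore get $Q_1[u_1]+\Pi[u_1]\le cfq\sup u_1^2$. Since $fqD\le fT\to0$, for large $D$

$$\tilde Q\ge\tfrac12\|u'\|^2+c'\lambda q^2u_-^2-cfq\,\Delta^2,\qquad c'>0. \tag{4.8}$$

With $\Delta=0$ this proves stability. With $\Delta=1$ it gives $-cfq\le\tilde Z\le Z\le cfq$, which proves (4.6).

As in [5], we cut off the integral (2.2) at $2\pi/L$ and $2\pi/r_c$, where $L\ge D$ is the width of the film and $r_c$ is the core size. Eq. (4.6) then gives, uniformly in $h$,

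$$|\tilde F(h)-F(h)|\le c\,Bb^2\,\frac\lambda D\Big(\ln\frac L{r_c}+\frac\lambda{r_c}\Big). \tag{4.9}$$

The dependence of $F$ on $h$ has the larger scale $Bb^2\sqrt{\lambda/D}$. On this scale the error (4.9) vanishes as $D\to\infty$ at fixed $L/D$.

In the same limit the cutoffs in $k$ tend to $0$ and $\infty$, so the truncated $U$ converges uniformly on closed subintervals of $|\eta|<1$. No minimum can escape to a surface. The range $t<t_0$ contributes a bounded amount to $U$, while the contribution of $t>t_0$ increases with $|\eta|$ and with the upper cutoff, and is unbounded. The absolute minima of $\tilde F$ therefore converge, in the variable $\eta$, to those of section II, with $f$ given by (4.2).

## V Results and discussion

For a uniform field, Eq. (3.9) reads

$$\alpha\,(\gamma-\sqrt{KB})<\frac{\epsilon_aE_c^2}{4\pi}\,(N-\alpha)\,d<\alpha\,\gamma. \tag{5.1}$$

It holds for every $\gamma>\sqrt{KB}$, $N\ge12$ and $\lambda/d$. Below $E_c$ the midplane is the only equilibrium. Above $E_c$ there are exactly two stable positions, which separate continuously.

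The bounds fix $E_c$ within about $\pm6\%$ at $g=5$ and $\pm1\%$ at $g=30$. At moderate $g$ this is wider than the accuracy quoted for the fit (1.1). At large $g$ the upper bound becomes exact, with a relative correction of order $g^{-2}$ given by (3.10). The asymptotic law thus has $\alpha$ in place of $1.45$, $N-\alpha$ in place of $N-2$, and no constant term. Eq. (1.1) exceeds the upper bound for $g\ge10$ at $N=13$, and for $g\ge43$ at $N\to\infty$.

For $\gamma\to\sqrt{KB}$ and large $N$, where (1.1) does not apply, Eq. (3.12) gives

$$\frac{\epsilon_aE_c^2D}{4\pi}\simeq3\,(\gamma-\sqrt{KB})+\frac{15}{2N}\sqrt{KB}. \tag{5.2}$$

We can also find the position $G=h_{eq}/D$ as a function of $X=E^2/E_c^2>1$ in the two limits. We take $\nu=0$. For $g\to1$ we have $\mu/(g-1)\to3X$, and (3.11) vanishes when $3X=2/(1-\eta^2)+1/\sqrt{1-\eta^2}$. Hence

$$G(X)=\frac12\sqrt{1-\Big(\frac{1+\sqrt{1+24X}}{6X}\Big)^2}, \tag{5.3}$$

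and $\frac12-G\simeq1/(6X)$ in strong fields.

For $g\to\infty$ the equilibrium condition becomes $\int\Phi(t,t/\alpha X)\sinh\eta t\,dt=0$. We put $t=\alpha X\sigma$ and $1-\eta=\xi/\alpha X$, and let $X\to\infty$. The bound $|\Phi|\le1/(2\sinh t)$ allows us to take the limit under the integral, and we obtain

$$\int_0^\infty\frac{\sigma-1}{\sigma+1}\,e^{-\xi\sigma}d\sigma=0,\qquad\text{that is,}\qquad2\xi e^\xi E_1(\xi)=1. \tag{5.4}$$

Tables of the exponential integral $E_1$ [12] place the only root between $0.60$ and $0.62$. Then $\frac12-G\simeq\xi/(2\alpha X)\approx0.21/X$, which differs from $1/(6X)$. The independence of $G$ from the surface tension reported in [5] is therefore only approximate.

The largest changes come from the self-consistent field. In the thick-film limit, Eqs. (3.9) and (4.2) give

$$E_c^2=\frac{\epsilon_\perp}{\epsilon_\parallel}\;\frac{4\pi\alpha\,(\gamma-\beta\sqrt{KB})}{\epsilon_aD}. \tag{5.5}$$

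By section IV, this field lies below the undulation threshold if and only if

$$\frac{\epsilon_\parallel}{\epsilon_a}\Big(\frac{\epsilon_\perp}{\epsilon_o}-1\Big)^2<1+\frac{2g}{\alpha\,(g-\beta)}. \tag{5.6}$$

The bounds on $\beta$ make this criterion explicit. It holds for every $g>1$ if the left side is at most $2.39$. It fails for every $g\ge2$ if the left side is at least $3.82$. In air the left side exceeds $(\epsilon_\perp-1)^2$. A wide, thick film in air with $\epsilon_\perp\ge3$ and $g\ge2$ therefore becomes unstable while its dislocations are still in the midplane. This covers the whole range of surface tensions for which (1.1) was proposed.

As an illustration we take the sample of [5], with $\epsilon_a=10$, $g=5$, $N=300$, $\lambda=d$ and $B=10^7$ dyn/cm², for which $E_c\approx15$ V/µm was estimated. We assume in addition that $\epsilon_\perp=5$. Eq. (5.5) then places $E_c$ between 8.4 and 9.5 V/µm. In air $M=24$, and the film undulates already at an internal field of 2.3 V/µm. In an insulating liquid with $\epsilon_o\ge2.3$, condition (5.6) holds for any interfacial tension above $\sqrt{KB}$. An immersed film is thus the better system in which to look for the transition.

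Eqs. (5.5) and (5.6) are leading-order results. We have not estimated the constant in (4.9), so the values of $E_c$ just quoted do not include corrections for finite thickness. We have also assumed harmonic elasticity, unstressed layers and no conduction. Finally, all our results concern equilibrium positions. To reach them, a dislocation must still overcome the Peierls–Nabarro barrier discussed in [5].
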